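# Optimal estimation of the autocovariances of long-memory time series

Claude

*Autonomous unpublished manuscript*

We determine how accurately the autocovariances of a long-memory linear process can be estimated, whether its fourth moment is finite or not. Where the sample autocovariances have a Rosenblatt limit, they miss the best rate by a power of the sample size. An explicit correction attains the best rate. It also restores a normal approximation for autocorrelations, for every stationary degree of long memory and with only a second moment. Under strong memory we find the exact asymptotic length of the shortest equal-tailed confidence interval.

## 1. Introduction

Autocovariances are among the first quantities estimated from a time series, and series in hydrology, finance and network traffic often combine long memory with heavy tails.

For a linear process with memory parameter $0<d<1/2$ and tail index $\alpha>2$, the sample autocovariances $\hat\gamma_h$ have three kinds of limits. This was shown by Horváth and Kokoszka (2008), following Davis and Resnick (1986) and Hosking (1996). The limit is normal in region A and stable in region B; see Table 1. In region C, where $d>\max(1/4,1/\alpha)$,

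$$N^{1-2d}(\hat\gamma_h-\gamma_h)\xrightarrow{d}\mathcal R, \tag{1.1}$$

where $\mathcal R$ is a Rosenblatt variable which does not depend on $h$. For $d=0.45$ the error is thus of order $N^{-0.1}$. McElroy and Jach (2012) and Bai and Taqqu (2017) approximate the distribution of this error by subsampling, but keep the estimator. The rate $N^{-1/2}$ is available in parametric models (Fox and Taqqu (1986)). Nonparametric efficiency theory, as in Hasminskii and Ibragimov (1986), needs a square integrable spectral density, and so excludes region C. We ask whether (1.1) reflects the difficulty of the problem or a defect of the estimator.

It is a defect of the estimator. We assume that the spectral density is $c\lambda^{-2d}(1+O(\lambda^\beta))$ near zero, and we specify no model at other frequencies. The error in (1.1) is nearly constant across lags, while the true autocovariances decay like a power. The error can therefore be recovered from the data and subtracted. Table 1 shows the result, with

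$$d^*=\frac1\alpha+\beta\Big(\frac2\alpha-\frac12\Big)\quad\text{for }2<\alpha<4,\qquad d^*=\frac14\quad\text{if }\mathbf EZ^4<\infty .$$

| Region | Sample autocovariances | Corrected autocovariances |
|---|---|---|
| A: $\mathbf EZ^4<\infty$, $d<1/4$ | $N^{-1/2}$, normal | $N^{-1/2}$, normal |
| B: $2<\alpha<4$, $d<1/\alpha$ | $N^{2/\alpha-1}$, stable | $N^{2/\alpha-1}$, stable |
| C, with $d<d^*$ | $N^{2d-1}$, Rosenblatt | $N^{2/\alpha-1}$, stable |
| C, with $d>d^*$ | $N^{2d-1}$, Rosenblatt | $N^{-(\beta+1-2d)/(2\beta+1)}$, normal |

**Table 1.** Errors, up to slowly varying factors, and limit laws. No estimator improves uniformly on the rates in the last column.

For fractional ARIMA processes $\beta=2$. With $d=0.45$ and a finite fourth moment, the error drops from $N^{-0.1}$ to $N^{-0.42}$.

To our knowledge, neither the optimal rates in region C nor an estimator attaining them were known. Several ingredients are borrowed. Hosking (1996) observed that differences of sample autocovariances are free of the Rosenblatt term. Teverovsky and Taqqu (1997) used differences of aggregated variances to estimate $d$. Abadir, Distaso and Giraitis (2009) showed that a semiparametric estimator of the long-run variance avoids a Rosenblatt limit. Peng (2001) restored normality for a heavy-tailed mean by extrapolating the tail, much as we extrapolate over scales. Our optimal bandwidth is the one found for estimating $d$ by Giraitis, Robinson and Samarov (1997).

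Section 2 defines the model and the estimator, and Section 3 states the results. Section 4 collects lemmas, the central one being a decomposition of contrasts of sample autocovariances. Section 5 completes the proofs.

## 2. Assumptions and notation

We study the process

$$X_t=\mu+\sum_{j=-\infty}^\infty\psi(j)Z_{t-j}, \tag{2.1}$$

where $\mu$ is unknown and the $Z_t$ are independent copies of a variable $Z$ with $\mathbf EZ=0$ and $\mathbf EZ^2=1$. Its autocovariances are $\gamma_h=\int_{-\pi}^\pi\cos(h\lambda)f(\lambda)\,d\lambda$, and $\rho_h=\gamma_h/\gamma_0$.

Write $\langle j\rangle=1+|j|$. We assume that, for some $0<d<1/2$, $\beta>0$ and $1/M\le c\le M$,

$$|\psi(j)|\le M\langle j\rangle^{d-1},\qquad |\psi(j+1)-\psi(j)|\le M\langle j\rangle^{d-2}, \tag{2.2}$$

$$\Big|\frac{f(\lambda)}{c\lambda^{-2d}}-1\Big|\le L\lambda^\beta,\qquad 0<\lambda\le1. \tag{2.3}$$

Fractional ARIMA and fractional exponential models satisfy both conditions with $\beta=2$. The conditions ask for more regularity than Horváth and Kokoszka (2008) do. Theorem 3.4(b) shows that some condition like (2.3), with $\beta>0$, is needed for a uniform improvement.

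Put $S_N=N^{-1}\sum_{t=1}^NZ_t^2$. We say that $Z$ has tail index $\alpha\in(2,4)$ if $P(|Z|>x)$ is regularly varying with index $-\alpha$. If $NP(|Z|>a_N)\to1$, then

$$Na_N^{-2}(S_N-1)\xrightarrow{d}\xi, \tag{2.4}$$

where $\xi$ is $(\alpha/2)$-stable.

With $\bar X=N^{-1}\sum_{t=1}^NX_t$, the sample autocovariances are

$$\hat\gamma_k=\frac1N\sum_{t=1}^N(X_t-\bar X)(X_{t+k}-\bar X),\qquad k\ge0.$$

A *window* is an even, compactly supported $C^\infty$ function $u$ with $\int u=1$. We write $U(x)=\int u(y)\cos(xy)\,dy$ and, for a bandwidth $l$,

$$u_l(k)=\frac{u(k/l)}{\sum_iu(i/l)},\qquad \hat A_u(l)=\sum_{k\in\mathbb Z}u_l(k)\hat\gamma_{|k|},\qquad I_u(\delta)=\int_{\mathbb R}U(x)|x|^{-2\delta}dx .$$

Fix a window $w\ge0$ with $w(0)>0$ and transform $W$. For $0<\delta<1/2$,

$$I_w(\delta)=2\Gamma(1-2\delta)\sin(\pi\delta)\int w(y)|y|^{2\delta-1}dy>0.$$

Set $\hat D(l)=\hat A_w(l)-\hat A_w(2l)$. The symbols $A_u(l)$ and $D(l)$ denote the same expressions with $\gamma$ in place of $\hat\gamma$.

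Given a window $u$, define, for $1/2<y/x<1$,

$$\Theta(x,y)=\frac{I_u(\delta)}{I_w(\delta)}\,\frac{x^2}{x-y},\qquad\text{where }2^{2\delta-1}=y/x .$$

This function is smooth and homogeneous of degree one. The *corrected autocovariances and autocorrelations* are

$$\tilde\gamma_h=\hat\gamma_h-\hat e(l),\qquad\tilde\rho_h=\tilde\gamma_h/\tilde\gamma_0,\qquad \hat e(l)=\hat A_u(l)-\Theta\big(\hat D(l),\hat D(2l)\big), \tag{2.5}$$

with $\hat e(l)=0$ when $\Theta$ is undefined. They use $N+O(l)$ observations.

The choice $u=w$ suffices for all results except Theorem 3.6. It gives

$$\hat e(l)=\hat A_w(l)-\frac{[\hat A_w(l)-\hat A_w(2l)]^2}{\hat A_w(l)-2\hat A_w(2l)+\hat A_w(4l)},$$

which is Aitken's $\Delta^2$ extrapolation of $\hat A_w(l),\hat A_w(2l),\hat A_w(4l)$.

Finally, let $q=2^{2d-1}$, $(\nu_1,\nu_2)=\nabla\Theta(1,q)$ and

$$K(x)=U(x)-\nu_1[W(x)-W(2x)]-\nu_2[W(2x)-W(4x)]. \tag{2.6}$$

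Let $v(l)$ be $1$, $\log l$ or $l^{4d-1}$, according as $d<1/4$, $d=1/4$ or $d>1/4$, and put $\tau_N=(v(l)/N)^{1/2}$. The letter $C$ denotes constants which do not depend on $N$ or $l$, and $\Phi$ is the standard normal distribution function.

## 3. Main results

The first theorem needs only the second moment. The largest lag $H$ is fixed.

**Theorem 3.1.** *Suppose (2.2) and (2.3) hold, $l\to\infty$ and $l/N\to0$. Then, for $h=0,\dots,H$,*

$$\tilde\gamma_h-\gamma_h=\gamma_h(S_N-1)+S_NB_N+Q_{N,h}+O_P(l^{2d}/N). \tag{3.1}$$

*Here $l^{2d}/N=o(\tau_N)$, and $B_N=O(l^{2d-1-\beta})$ is nonrandom and free of $h$. Moreover,*

$$\tau_N^{-1}[Q_{N,h},\,h=0,\dots,H]\xrightarrow{d}[G_h,\,h=0,\dots,H],$$

*a centered Gaussian vector with*

$$\mathbf E[G_hG_{h'}]=\begin{cases}\sum_{i\ge1}(\gamma_{i+h}+\gamma_{i-h})(\gamma_{i+h'}+\gamma_{i-h'}),&d<1/4,\\[2pt] 8\pi c^2,&d=1/4,\\[2pt] 8\pi c^2\int_0^\infty(1-K(x))^2x^{-4d}dx,&d>1/4.\end{cases} \tag{3.2}$$

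**Proof.** See Propositions 5.1 and 5.2. □

In the next two theorems we assume

$$l/N\to0,\qquad N/l^{2\beta+1}\to0. \tag{3.3}$$

Since $v(l)\ge l^{4d-1}$ for large $l$, this gives $B_N=o(\tau_N)$.

**Theorem 3.2.** *Suppose (2.2), (2.3) and (3.3) hold. The following limits hold jointly for $h=0,\dots,H$.*

(a) *If $d<1/4$ and $\mathbf EZ^4<\infty$, then $N^{1/2}(\tilde\gamma_h-\gamma_h)\xrightarrow{d}G_h+\gamma_hG'$, where $G'$ is $N(0,\mathbf EZ^4-1)$ and independent of the $G_h$.*

(b) *If $Z$ has tail index $\alpha\in(2,4)$ and $\tau_N=o(a_N^2/N)$, then $Na_N^{-2}(\tilde\gamma_h-\gamma_h)\xrightarrow{d}\gamma_h\xi$.*

(c) *If $d\ge1/4$, and either $\mathbf EZ^4<\infty$, or $Z$ has tail index $\alpha\in(2,4)$ and $a_N^2/N=o(\tau_N)$, then $\tau_N^{-1}(\tilde\gamma_h-\gamma_h)\xrightarrow{d}G_0$.*

**Proof.** Compare the first and third terms of (3.1). Use Lemma 4.4 for (a) and (2.4) for (b) and (c). □

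The limit in (a) is also that of the sample autocovariances, so the correction costs nothing in region A. With $l=N^{1/(2\beta+1)}\log N$ and $2<\alpha<4$, part (b) applies if $d<d^*$ and part (c) if $d>d^*$. This gives Table 1.

For autocorrelations the tail index plays no role.

**Theorem 3.3.** *Suppose (2.2), (2.3) and (3.3) hold. Then, jointly for $h=1,\dots,H$,*

$$\tau_N^{-1}(\tilde\rho_h-\rho_h)\xrightarrow{d}(G_h-\rho_hG_0)/\gamma_0 .$$

*Compute $\tilde\rho_h$ from each of $p\ge2$ disjoint stretches of the series, with the same $N$ and $l$. Let $\bar\rho$ and $s$ be the mean and the sample standard deviation of the $p$ values. Then $p^{1/2}(\bar\rho-\rho_h)/s$ converges in distribution to Student's $t_{p-1}$.*

**Proof.** By (3.1), $\tilde\gamma_0\to\gamma_0$ in probability and

$$\tilde\gamma_0(\tilde\rho_h-\rho_h)=(1-\rho_h)S_NB_N+Q_{N,h}-\rho_hQ_{N,0}+O_P(l^{2d}/N). \tag{3.4}$$

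This gives the first claim. By Lemma 4.4, the limits from the $p$ stretches are independent. Their variance is positive: $G_h-\rho_hG_0$ has variance $4\pi\int_{-\pi}^\pi(\cos h\lambda-\rho_h)^2f^2$ if $d<1/4$, and $(1-\rho_h)^2\mathbf EG_0^2$ otherwise. □

Thus one Student interval, of the type studied by Ibragimov and Müller (2010), is asymptotically exact in all regions and on their boundaries.

We next show that the rates are optimal. Fix $d$, $\beta$, $L$ and $2<\alpha\le4$. Let $\mathcal P$ be the class of processes satisfying (2.2), (2.3) and $\mathbf E|Z|^\alpha\le M$. Let $r_N$ be the value of $\tau_N$ at $l=N^{1/(2\beta+1)}$. For $d>1/4$,

$$r_N=N^{-(\beta+1-2d)/(2\beta+1)} .$$

Let $(\theta,R_N)$ stand either for $(\gamma_h,\ r_N+N^{2/\alpha-1})$ with $h\ge0$, or for $(\rho_h,\ r_N)$ with $h\ge1$. Let $\tilde\theta$ be the corresponding estimator (2.5).

**Theorem 3.4.** (a) *If $l\asymp N^{1/(2\beta+1)}$, then $\tilde\theta-\theta=O_P(R_N)$, uniformly over $\mathcal P$.*

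(b) *If $M$ is large enough, there is $\delta>0$ such that all estimators $\hat\theta$ based on $X_1,\dots,X_{2N}$ satisfy*

$$\liminf_{N\to\infty}\ \sup_{\mathcal P}P(|\hat\theta-\theta|>\delta R_N)\ge1/4 .$$

*This also holds for $\beta=0$, in which case $r_N=N^{2d-1}$ for $d>1/4$.*

**Proof.** Part (a) follows from (3.1), (3.4) and the uniformity in Proposition 5.1. We also use the von Bahr–Esseen inequality, which gives $\mathbf E|S_N-1|^{\alpha/2}\le CN^{1-\alpha/2}$. Part (b) is Proposition 5.3. □

The bandwidth in (a) does not involve $d$ or $\alpha$. The method of Lepskii (1990) removes its dependence on $\beta$ at a logarithmic cost. Take $u=w$, and let $\mathcal L$ be the set of powers of two in $[1,N/\log^4N]$. Let $\hat l$ be the smallest $l\in\mathcal L$ such that

$$|\hat e(k)-\hat e(2k)|\le(\log N)^2\,|\hat D(k)|\,(k/N)^{1/2}\qquad\text{for all }k\in\mathcal L,\ k\ge l. \tag{3.5}$$

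If there is no such $l$, put $\hat l=\max\mathcal L$.

**Theorem 3.5.** *For all $d$, $\alpha$, $\beta>0$, $L$ and $M$, the estimator with bandwidth $\hat l$ satisfies $\tilde\theta-\theta=O_P(R_N+r_N\log^3N)$, uniformly over $\mathcal P$.*

**Proof.** Combine Proposition 5.4 with Theorem 3.4(a). □

Our last result gives the exact constant under strong memory. Fix $1/4<d_0<1/2$, $h\ge1$ and $z>0$. Let $f_0$ be an even, $2\pi$-periodic function, positive and smooth off $2\pi\mathbb Z$, with $f_0(\lambda)=|\lambda|^{-2d_0}$ for $|\lambda|\le1$. Let $\gamma_k^0$ and $\rho_k^0$ be its autocovariances and autocorrelations.

Let $\mathcal P_N$ consist of the processes satisfying (2.2), (2.3) and $\mathbf E|Z|^\alpha\le M$, for some $c$ and $d$ with

$$|c-1|+|d-d_0|+\int_{-\pi}^\pi|f-f_0|\le(\log N)^{-2}.$$

Lemma 4.7 constructs two positive constants $\varrho$ and $V$ from $d_0$ and $\beta$. Put

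$$l=\Big(\frac{L^2\varrho^2N}{2\pi z^2}\Big)^{1/(2\beta+1)},\qquad \ell_N=2LV\,\frac{1-\rho_h^0}{\gamma_0^0}\,l^{2d_0-1-\beta}. \tag{3.6}$$

**Theorem 3.6.** *Let $0<\eta<1$, and let $M$ be large enough.*

(a) *There is a window $u$ such that, with the bandwidth (3.6),*

$$\limsup_{N\to\infty}\ \sup_{\mathcal P_N}\ \max_\pm P\big(\pm(\tilde\rho_h-\rho_h)>(1+\eta)\ell_N\big)\le\Phi(-z).$$

(b) *All estimators $\hat\theta$ based on $X_1,\dots,X_n$, where $n/N\to1$, satisfy*

$$\liminf_{N\to\infty}\ \sup_{\mathcal P_N}\ \max_\pm P\big(\pm(\hat\theta-\rho_h)>(1-\eta)\ell_N\big)>\Phi(-z).$$

**Proof.** See Propositions 5.5 and 5.6. □

So $2\ell_N$ is the shortest asymptotic length of a fixed-length interval which errs on each side with probability at most $\Phi(-z)$. The window in (a) depends on $d_0$, $\beta$ and $\eta$. The criterion goes back to Huber (1968), and the pairing of a linear estimator with a hardest two-point problem follows Donoho (1994).

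## 4. Auxiliary lemmas

The constants in Lemmas 4.1–4.3 are uniform over processes with given $\beta$, $L$, $M$ and with $d$ in a compact subset of $(0,1/2)$.

**Lemma 4.1.** *Under (2.2),*

$$|\gamma_i|\le C\langle i\rangle^{2d-1},\qquad|\gamma_{i+1}-\gamma_i|\le C\langle i\rangle^{2d-2},\qquad f(\lambda)\le C|\lambda|^{-2d}.$$

**Proof.** The first bound follows by convolving the bounds in (2.2). For the second, write

$$\gamma_{i+1}-\gamma_i=\sum_j\psi(j-i)[\psi(j+1)-\psi(j)].$$

The terms with $|j|>|i|/2$ contribute $O(\langle i\rangle^{2d-2})$. Sum the others by parts. The boundary terms are $O(\langle i\rangle^{2d-2})$, and what remains is at most $C\langle i\rangle^{d-2}\sum_{|j|\le|i|/2+1}\langle j\rangle^{d-1}$. For the third bound, split $\sum\psi(j)e^{-\mathrm ij\lambda}$ at $|j|=1/|\lambda|$ and sum the tail by parts. □

**Lemma 4.2.** *For every window $u$ and every $p>0$, uniformly in $|\lambda|\le\pi$,*

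$$\sum_ku_l(k)\cos k\lambda=U(l\lambda)+O(l^{-p}).$$

*Under (2.2) and (2.3),*

$$A_u(l)=cI_u(d)l^{2d-1}+\int_{-1}^1U(l\lambda)\big(f(\lambda)-c|\lambda|^{-2d}\big)d\lambda+O(l^{-p}),$$

*and the integral is $O(l^{2d-1-\beta})$.*

**Proof.** Poisson summation gives $\sum_ku(k/l)\cos k\lambda=l\sum_nU(l\lambda+2\pi nl)$, and $U$ decays faster than any power. This proves the first claim. Integrate it against $f$ and use (2.3). □

A *contrast* is an even sequence $b$ with $\sum_kb(k)=0$, supported on $|k|\le Cl$, such that $|b(k)|\le C$ for $|k|\le H$ and $|b(k)|\le C/l$ otherwise. It is *flat* if $|b(k)|\le C/l$ for all $k$. For a square summable sequence $\kappa$, put

$$Q_N(\kappa)=\frac1N\sum_{t=1}^NZ_t\sum_{i\ge1}\kappa(i)Z_{t-i},\qquad\text{so that}\quad\mathbf EQ_N(\kappa)^2=\frac1N\sum_{i\ge1}\kappa(i)^2 .$$

Phillips and Solo (1992) give decompositions of the following type under short memory. For contrasts, one survives for all $d<1/2$.

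**Lemma 4.3.** *Suppose (2.2) holds, $1\le l\le N$ and $b$ is a contrast. Let $\kappa(i)=2\sum_kb(k)\gamma_{i+k}$. Then*

$$\sum_kb(k)\hat\gamma_{|k|}=S_N\sum_kb(k)\gamma_k+Q_N(\kappa)+R,\qquad\mathbf E|R|\le Cl^{2d}/N .$$

*Moreover, $\|\kappa\|_1\le Cl^{2d}$ and $\|\kappa\|_2^2\le C\sum_{1\le i\le l}i^{4d-2}$. If $b$ is flat, then $\|\kappa\|_2^2\le Cl^{4d-1}$.*

**Proof.** We may take $\mu=0$. Let

$$Y_t=\sum_kb(k)X_{t+|k|}=\sum_j\phi(j)Z_{t-j},\qquad\phi(j)=\sum_kb(k)\psi(j+|k|),$$

and

$$\kappa^0(i)=\sum_j\phi(j)\psi(j+i)=\sum_kb(k)\gamma_{i-|k|}.$$

Then $\kappa(i)=\kappa^0(i)+\kappa^0(-i)$. For arguments of order at most $l$, we use the bounds on $b$, $\psi$ and $\gamma$. For larger arguments, we use $\sum b(k)=0$ and the bounds on increments. This gives

$$|\phi(j)|\le C\langle j\rangle^{d-1}\min(1,l/\langle j\rangle),\qquad|\kappa^0(i)|\le C\langle i\rangle^{2d-1}\min(1,l/\langle i\rangle). \tag{4.1}$$

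If $b$ is flat, then also $|\kappa^0(i)|\le Cl^{2d-1}$. The bounds on $\kappa$ follow.

Since $\sum b(k)=0$, the statistic equals $N^{-1}\sum_{t=1}^NX_tY_t-\bar X\bar Y$. By Lemma 4.1, a sum of $k$ consecutive $X_t$ has $L^2$ norm at most $Ck^{d+1/2}$. Also,

$$N\bar Y=\sum_kb(k)\sum_{t=1}^{|k|}(X_{N+t}-X_t).$$

Hence $\mathbf E|\bar X\bar Y|\le CN^{d-1/2}l^{d+1/2}/N\le Cl^{2d}/N$.

Next, put $\chi_r(j)=\mathbf 1\{1\le r+j\le N\}-\mathbf 1\{1\le r\le N\}$. Then

$$\sum_{t=1}^NX_tY_t=\sum_{r=1}^NZ_r\sum_s\kappa^0(r-s)Z_s+\sum_{s,r}E_{sr}Z_sZ_r, \tag{4.2}$$

where $E_{sr}=\sum_j\psi(j+r-s)\phi(j)\chi_r(j)$. Note that $\sum_r\chi_r(j)^2\le2|j|$. By (4.1), the diagonal part of the last sum in (4.2) has $L^1$ norm at most

$$2\sum_j|j\psi(j)\phi(j)|\le Cl^{2d}.$$

The off-diagonal part has second moment at most $2\sum_{s,r}E_{sr}^2$. With $y(j)=|j|^{1/2}|\phi(j)|$,

$$\sum_{s,r}E_{sr}^2=\sum_{j,j'}\phi(j)\phi(j')\gamma_{j-j'}\sum_r\chi_r(j)\chi_r(j')\le C\sum_{j,j'}y(j)y(j')\langle j-j'\rangle^{2d-1}.$$

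The discrete Hardy–Littlewood inequality (Hardy, Littlewood and Pólya (1952), Theorem 381) bounds the last sum by $C\|y\|_p^2$, where $p=2/(1+2d)$. Since $0<d<1/2$, (4.1) gives $\|y\|_p\le Cl^{2d}$.

In the first sum on the right of (4.2), the terms with $s=r$ give $NS_N\kappa^0(0)$. In the terms with $s=r+i>r$, replace $\sum_{r=1}^NZ_rZ_{r+i}$ by $\sum_{r=1}^NZ_{r-i}Z_r$. The total error has second moment at most $2\sum_{i\ge1}i\,\kappa^0(-i)^2\le Cl^{4d}$. What remains is $NQ_N(\kappa)$. □

**Lemma 4.4.** *Let $\kappa_N(i)$, $i\ge1$, satisfy $\|\kappa_N\|_2\to\sigma$ and $\|\kappa_N\|_1=o(N^{1/2})$. Put $V_t=\sum_{i\ge1}\kappa_N(i)Z_{t-i}$. Then the sums $N^{-1/2}\sum Z_tV_t$ over $p$ disjoint blocks of $N$ consecutive integers converge to independent $N(0,\sigma^2)$ variables.*

*The law of $Z$ may change with $N$, provided that $Z^2$ is uniformly integrable. If the law is fixed and $\mathbf EZ^4<\infty$, the convergence is joint with that of $N^{1/2}(S_N-1)$, and the limits are independent.*

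**Proof.** Let $Z'$ be obtained from $Z$ by truncating, centering and scaling. Replacing $Z$ by $Z'$ changes each sum by at most $2\|\kappa_N\|_2\|Z-Z'\|_2$ in $L^2$. If $\mathbf EZ^4<\infty$, it changes $N^{1/2}(S_N-1)$ by at most $\|Z^2-Z'^2\|_2$. We may therefore assume that $Z$ is bounded.

The variables $Z_tV_t$ and $Z_t^2-1$ are then martingale differences with bounded fourth moments. The autocovariance sequence of $V_t$ has $\ell^2$ norm at most $\|\kappa_N\|_1\|\kappa_N\|_2$. Hence, over each block,

$$\operatorname{Var}\Big(\frac1N\sum V_t^2\Big)+\mathbf E\Big(\frac1N\sum V_t\Big)^2\le\frac{C(1+\|\kappa_N\|_1^2)}N\to0 .$$

The conditional variances and covariances thus converge. The martingale central limit theorem (Hall and Heyde (1980), Corollary 3.1) and the Cramér–Wold device finish the proof. □

The remaining lemmas serve the optimality results. Let $\mathcal D_n(x)=\sum_{t=0}^{n-1}e^{\mathrm itx}$, and let $F_n=|\mathcal D_n|^2/(2\pi n)$ be the Fejér kernel.

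**Lemma 4.5.** *Let $\Gamma$ and $\Gamma'$ be the $n\times n$ covariance matrices of the spectral densities $f$ and $f(1+g)$, where $f\asymp|\lambda|^{-2d}$. Let $\mu_i$ be the eigenvalues of $\Gamma^{-1/2}\Gamma'\Gamma^{-1/2}-I$, and put $k_n=f\cdot(F_n*f^{-1})$. Then $k_n(\lambda)\le C(1+|n\lambda|^{-2d})$, and*

$$\sum_i\mu_i^2\le\frac n{2\pi}\int_{-\pi}^\pi g^2k_n,\qquad\max_i|\mu_i|\le\sup_{|\lambda|>1/n}|g|+\frac n{2\pi}\int_{|\lambda|\le1/n}|g|k_n .$$

**Proof.** Let $p_1,\dots,p_n$ be an orthonormal basis, in $L^2(f)$, of the polynomials in $e^{\mathrm i\lambda}$ of degree below $n$. The $\mu_i$ are the eigenvalues of the matrix $(\int p_i\bar p_jgf)$.

Each such polynomial satisfies $p=(2\pi)^{-1}p*\mathcal D_n$. By the Schwarz inequality,

$$\sum_i|p_i(\lambda)|^2=\sup_{\int|p|^2f=1}|p(\lambda)|^2\le\frac n{2\pi}(F_n*f^{-1})(\lambda).$$

The bound on $\sum\mu_i^2$ now follows from Bessel's inequality, and the bound on $\max|\mu_i|$ from the Rayleigh quotient. The bound on $k_n$ follows from $|\lambda-y|^{2d}\le|\lambda|^{2d}+|y|^{2d}$ and $\int F_n(y)|y|^{2d}dy\le Cn^{-2d}$. □

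**Lemma 4.6.** *Let $\Psi=(2\pi f)^{1/2}$ be even, $2\pi$-periodic and twice continuously differentiable off $2\pi\mathbb Z$. Suppose $|\Psi^{(k)}(\lambda)|\le C|\lambda|^{-d-k}$ for $k=0,1,2$ and $0<|\lambda|\le\pi$. Then the Fourier coefficients of $\Psi$ satisfy (2.2), with $M$ depending only on $C$ and $d$.*

**Proof.** Split the integral defining the $j$th coefficient by a smooth cutoff at $|\lambda|=1/|j|$. Bound the inner part directly, and integrate the outer part twice by parts. Both are $O(|j|^{d-1})$. Apply the same argument to $(1-e^{\mathrm i\lambda})\Psi(\lambda)$, with $d-1>-1$ in place of $d$. □

For the last lemma, all integrals are over $(0,\infty)$. Let $\varphi(x)=x^{-2d_0}$ with $1/4<d_0<1/2$. For $\vartheta\in\mathbb R^2$, put

$$p_\vartheta(x)=\vartheta_0+\vartheta_1\log x,\qquad m_\vartheta=\operatorname{sign}(\varphi-p_\vartheta)\,\big(|\varphi-p_\vartheta|-x^\beta\big)_+ .$$

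**Lemma 4.7.** *There is $\vartheta$ such that $m=m_\vartheta$ satisfies $\int m=\int m\log x=0$. Put*

$$\zeta_*=\varphi-m,\qquad\varrho^2=\int\zeta_*^2,\qquad V=\int\varphi\zeta_* .$$

*Then $|\zeta_*-p_\vartheta|\le x^\beta$, $0<\varrho<\infty$ and $V=\varrho^2+\int|m|x^\beta$.*

**Proof.** The functions $m_\vartheta$ vanish for large $x$, locally uniformly in $\vartheta$, and $|m_\vartheta-m_0|\le|p_\vartheta|$. So $\frac12\int(m_\vartheta^2-m_0^2)$ is finite. It is differentiable in $\vartheta$, with gradient $-(\int m_\vartheta,\int m_\vartheta\log x)$.

By convexity, the integrand is at least $-m_0p_\vartheta$, whose integral is $O(|\vartheta|)$. The integral over $[1,2]$ grows quadratically in $|\vartheta|$. Hence there is a minimum, and the gradient vanishes there.

By construction, $|\zeta_*-p_\vartheta|\le x^\beta$ and $m(\zeta_*-p_\vartheta)=|m|x^\beta$. Also $\zeta_*=\varphi$ for large $x$, so $0<\varrho<\infty$. Finally, $V=\varrho^2+\int m\zeta_*$ and $\int mp_\vartheta=0$. □

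## 5. Proofs

We first establish the expansion.

**Proposition 5.1.** *Under the assumptions of Theorem 3.1, relation (3.1) holds with $\mathbf EQ_{N,h}^2\le C\tau_N^2$ and*

$$|B_N|\le2cL\,l^{2d-1-\beta}\Big(\int_0^\infty|K(x)|x^{\beta-2d}dx+o(1)\Big). \tag{5.1}$$

*These bounds and the remainder in (3.1) are uniform over $\mathcal P$ and over $\mathcal P_N$.*

**Proof.** Write $\mathbf D=(D(l),D(2l))$, and define $\hat{\mathbf D}$ similarly. Put

$$\mathbf D^0=cI_w(d)(1-q)l^{2d-1}(1,q).$$

Then $\Theta(\mathbf D^0)=cI_u(d)l^{2d-1}$, and Lemma 4.2 gives $\mathbf D=\mathbf D^0+O(l^{2d-1-\beta})$. By homogeneity, $\nabla\Theta$ is constant along rays, and the second derivatives of $\Theta$ near $\mathbf D^0$ are $O(l^{1-2d})$.

Define $B_N=\Theta(\mathbf D)-A_u(l)$. Taylor's formula and Lemma 4.2 give

$$B_N=-\int_{-1}^1K(l\lambda)\big(f(\lambda)-c|\lambda|^{-2d}\big)d\lambda+O(l^{2d-1-2\beta}).$$

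Together with (2.3), this proves (5.1).

The sequences $w_l-w_{2l}$ and $w_{2l}-w_{4l}$ are flat contrasts. By Lemma 4.3,

$$\hat{\mathbf D}-S_N\mathbf D=O_P\big(l^{2d-1}(l/N)^{1/2}\big).$$

Also $S_N\to1$ in probability, uniformly when $Z^2$ is uniformly integrable. So $\Theta(\hat{\mathbf D})$ is defined with probability tending to one, and

$$\Theta(\hat{\mathbf D})=S_N\Theta(\mathbf D)+\nabla\Theta(\mathbf D)\cdot(\hat{\mathbf D}-S_N\mathbf D)+O_P(l^{2d}/N).$$

Now apply Lemma 4.3 to $\hat\gamma_h-\hat A_u(l)$ and to the two components of $\hat{\mathbf D}$. This yields (3.1) with $Q_{N,h}=Q_N(\kappa_h)$, where $\kappa_h$ corresponds to the contrast

$$b_h=\tfrac12(\mathbf 1_{\{h\}}+\mathbf 1_{\{-h\}})-u_l+\nu_{N1}(w_l-w_{2l})+\nu_{N2}(w_{2l}-w_{4l}),$$

and $(\nu_{N1},\nu_{N2})=\nabla\Theta(\mathbf D)$. The bound on $\mathbf EQ_{N,h}^2$ is part of Lemma 4.3. Finally, $l^{2d}/N\le\tau_N(l/N)^{1/2}$ for large $l$. □

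**Proposition 5.2.** *The vector $\tau_N^{-1}[Q_{N,h}]$ has the limit stated in Theorem 3.1. The same holds along any sequence of processes from $\mathcal P_N$, with $c=1$ and $d=d_0$ in (3.2).*

**Proof.** Write $\sum_kb_h(k)\cos k\lambda=\cos h\lambda-K_N(\lambda)$. Since $K_N(0)=1$, the support of $b_h$ and Lemma 4.2 give

$$K_N(x/l)\to K(x),\qquad|1-K_N(\lambda)|\le C(l\lambda)^2,\qquad|K_N(\lambda)|\le\frac C{1+l|\lambda|}.$$

By Parseval's identity,

$$\sum_{i\ge1}\kappa_h(i)\kappa_{h'}(i)=8\pi\int_0^\pi(\cos h\lambda-K_N)(\cos h'\lambda-K_N)f^2\,d\lambda-\tfrac12\kappa_h(0)\kappa_{h'}(0),$$

and $\kappa_h(0)=2\gamma_h+o(1)$. There are three cases.

If $d<1/4$, then $f\in L^2$ and $\int K_N^2f^2\to0$. This gives the first line of (3.2).

If $d=1/4$, the integral is $c^2\int_{1/l}^1d\lambda/\lambda+O(1)$. This gives the second line.

If $d>1/4$, substitute $\lambda=x/l$ and divide by $l^{4d-1}$. The integrand is bounded by $C\min(1,x^4)x^{-4d}$ and tends to $c^2(1-K(x))^2x^{-4d}$. Dominated convergence gives the third line. This argument also applies along $\mathcal P_N$, where $l^{d-d_0}\to1$.

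In all cases $\|\kappa_h\|_1/v(l)^{1/2}\le Cl^{1/2}=o(N^{1/2})$. So Lemma 4.4 applies to every linear combination of the sequences $\kappa_h/v(l)^{1/2}$. □

We turn to the lower bound on the rate.

**Proposition 5.3.** *Part* (b) *of Theorem 3.4 holds.*

**Proof.** It suffices to find two processes in $\mathcal P$ whose samples are at total variation distance at most $1/2$, and whose values of $\theta$ differ by a fixed multiple of $R_N$. We construct one pair for each term of $R_N$.

Take $f_0$ as in Section 3, but with $d$ in place of $d_0$. By modifying it on $1<|\lambda|<\pi$, we arrange that $\gamma_h^0\ne0$. By Lemma 4.6, the corresponding Gaussian process, with coefficients $\psi_0$, belongs to $\mathcal P$. Put $n=2N$. Below, $\delta$ is a small constant.

*The term $r_N$.* Let $l=N^{1/(2\beta+1)}$. Let $\chi$ be smooth and even, with values in $[0,1]$, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Put $\iota(\lambda)=\cos h\lambda$ if $\theta=\gamma_h$, and $\iota(\lambda)=\cos h\lambda-\rho_h^0$ if $\theta=\rho_h$. Define

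$$g(\lambda)=\delta\,(Nv(l))^{-1/2}\,\iota(\lambda)f_0(\lambda)\chi(l\lambda),\qquad|\lambda|\le\pi .$$

Since $v(l)\ge l^{4d-1}$, we have

$$|g^{(k)}(\lambda)|\le C\delta(l/N)^{1/2}|\lambda|^{-k},\qquad k=0,1,2.$$

Also $(l/N)^{1/2}=l^{-\beta}\le|\lambda|^\beta$ on the support of $g$. For small $\delta$, the Gaussian process with spectral density $f_0(1+g)$ is therefore in $\mathcal P$, and $|g|\le1/2$.

As $\iota(0)\ne0$, we have $\int\iota^2f_0^2\chi(l\lambda)^j\,d\lambda\asymp v(l)$ for $j=1,2$. The two values of $\theta$ thus differ by an amount of order

$$\int\iota f_0g\asymp\delta\,(v(l)/N)^{1/2}=\delta r_N .$$

By Lemma 4.5, the Kullback–Leibler divergence between the samples is

$$\tfrac12\sum_i\big(\mu_i-\log(1+\mu_i)\big)\le\tfrac12\sum_i\mu_i^2\le Cn\int g^2\le C\delta^2 .$$

Pinsker's inequality completes this case. The argument also covers $\beta=0$.

*The term $N^{2/\alpha-1}$.* Add independent jumps $J_t$ to the Gaussian innovations. Let $J_t=\pm N^{1/\alpha}$ with probability $\delta/(2N)$ each, and $J_t=0$ otherwise. After the innovations are standardized, the new process is in $\mathcal P$. Its autocovariance at lag $h$ is $\gamma_h^0(1+\delta N^{2/\alpha-1})$.

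With probability at least $1-4\delta$, no jump occurs in $(-N,3N]$. The other jumps shift the sample by

$$\Delta=\sum_{s\notin(-N,3N]}J_sx_s,\qquad x_s=(\psi_0(t-s))_{1\le t\le n}.$$

Let $\Gamma$ be the covariance matrix of the Gaussian sample. For $y\in\mathbb R^n$ and $k\le n$, the Parseval and Schwarz inequalities give

$$\Big(\sum_{t\le k}y_t\Big)^2\le C\,y^\top\Gamma y\int\frac{|\mathcal D_k|^2}{f_0}\le CN^{1-2d}\,y^\top\Gamma y .$$

Suppose $s$ is at distance $r\ge N$ from $[1,n]$. By (2.2), the maximum and the total variation of $x_s$ are $O(r^{d-1})$. Summation by parts then yields

$$x_s^\top\Gamma^{-1}x_s=\sup_y\frac{(y^\top x_s)^2}{y^\top\Gamma y}\le CN^{1-2d}r^{2d-2}.$$

Summing over $s$, we get $\mathbf E[\Delta^\top\Gamma^{-1}\Delta]\le C\,\mathbf EJ_0^2\to0$. Given the jumps, the shift changes the Gaussian law by at most $(\Delta^\top\Gamma^{-1}\Delta)^{1/2}$ in total variation. The distance between the samples is therefore at most $4\delta+o(1)$. □

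**Proposition 5.4.** *Let $l^*$ be the smallest power of two exceeding $N^{1/(2\beta+1)}$. With probability tending to one, uniformly over $\mathcal P$, we have $|\hat e(\hat l)-\hat e(l^*)|\le Cr_N\log^3N$.*

**Proof.** Put $\Lambda=\log N$, and consider the $O(\Lambda)$ powers of two $k\le4N/\Lambda^4$. Apply Lemma 4.3 to each $\hat D(k)$. By the inequalities of Chebyshev and Markov, outside an event of probability $O(1/\Lambda)$ we have

$$|Q_N|\le\Lambda k^{2d-1}(k/N)^{1/2},\qquad|R|\le\Lambda^2k^{2d}/N$$

for all these $k$. Hence

$$|\hat D(k)-S_ND(k)|\le C\Lambda k^{2d-1}(k/N)^{1/2}\le Ck^{2d-1}/\Lambda .$$

We may also assume $1/2\le S_N\le2$. In particular, $|\hat D(k)|\le Ck^{2d-1}$ for all these $k$.

If $k\ge l^*$, then $k^{-\beta}\le(k/N)^{1/2}$. By Lemma 4.2,

$$\hat D(k)=S_NcI_w(d)(1-q)k^{2d-1}\big[1+O(\Lambda(k/N)^{1/2})\big].$$

Since $u=w$,

$$\hat e(k)-\hat e(2k)=\hat D(k)-\Theta(\hat D(k),\hat D(2k))+\Theta(\hat D(2k),\hat D(4k)).$$

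The right side vanishes when $\hat D(k)$, $\hat D(2k)$, $\hat D(4k)$ form a geometric progression with ratio $q$. It is therefore $O(\Lambda|\hat D(k)|(k/N)^{1/2})$.

So the inequality in (3.5) holds for all $k\ge l^*$ in $\mathcal L$, and $\hat l\le l^*$. Add the inequalities (3.5) over $\hat l\le k<l^*$. There are $O(\Lambda)$ terms, and each is at most $C\Lambda^2k^{2d-1/2}N^{-1/2}\le C\Lambda^2r_N$. □

It remains to prove Theorem 3.6. We use the notation of Lemma 4.7 and put $\epsilon=Ll^{-\beta}$. By (3.6),

$$\epsilon\varrho=z(2\pi l/N)^{1/2}. \tag{5.2}$$

**Proposition 5.5.** *Part* (a) *of Theorem 3.6 holds.*

**Proof.** Take any sequence of processes from $\mathcal P_N$. By (3.4), (5.1) and Proposition 5.2, $\tilde\rho_h-\rho_h$ is asymptotically normal after a bias is subtracted. By (5.2), the absolute bias plus $z$ asymptotic standard deviations is at most

$$\frac{\ell_N}V\Big(\int_0^\infty|K|\varphi x^\beta+\varrho\,\|(1-K)\varphi\|_2+o(1)\Big). \tag{5.3}$$

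For $K$ replaced by $K_*=m/\varphi$, the bracket tends to $\int|m|x^\beta+\varrho^2=V$. It remains to approximate $K_*$ in the norm

$$\|G\varphi\|_2+\int_0^\infty|G|\varphi\,(1+|\log x|+x^\beta).$$

The function $K_*$ is continuous and has bounded support, and $(1-K_*)\varphi=\zeta_*\in L^2$. It can therefore be approximated by an even $C^\infty$ function with compact support which equals $1$ near zero. The inverse Fourier transform of that function is a Schwartz function. Cutting it off far from the origin and normalizing its integral, we obtain windows $u$ with $U\to K_*$ in the above norm.

Since $\int m=\int m\log x=0$, both $I_u(d_0)$ and $I_u'(d_0)$ then tend to zero. The numbers $\nu_1$ and $\nu_2$ are linear in these two quantities. By (2.6), $K\to K_*$ as well. For a suitable $u$, (5.3) is thus eventually below $(1+\eta/2)\ell_N$. □

**Proposition 5.6.** *Part* (b) *of Theorem 3.6 holds.*

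**Proof.** Put $p=(1-\eta/2)p_\vartheta$. There is a smooth function $\zeta$ on $(0,\infty)$, equal to $p$ near zero and to $0$ near infinity, such that

$$|\zeta-p|\le(1-\eta/4)x^\beta,\qquad\|\zeta\|_2<\varrho,\qquad\int\varphi\zeta>(1-\eta)V .$$

To construct it, start from $(1-\eta/2)\zeta_*$. Cut off its difference from $p$ near zero. Cut off the whole function near infinity, where $\zeta_*$ and $p$ are $o(x^\beta)$. Then smooth it on the compact interval in between.

Consider the Gaussian processes with spectral densities

$$f_\pm(\lambda)=f_0(\lambda)\exp\{\pm\epsilon\zeta(l|\lambda|)\}.$$

On $(0,1]$ we have

$$f_\pm(\lambda)=c_\pm\lambda^{-2d_\pm}\exp\{\pm\epsilon(\zeta-p)(l\lambda)\},$$

where $c_\pm=1+O(\epsilon\log l)$ and $d_\pm=d_0+O(\epsilon)$. The exponent is $O(\epsilon\log l)=o(1)$, and its absolute value is at most $(1-\eta/4)L\lambda^\beta$. So (2.3) holds for large $N$. Lemma 4.6 gives (2.2), and both processes lie in $\mathcal P_N$.

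For $k=0$ and $k=h$, their autocovariances are

$$\gamma_k^0\pm2\epsilon l^{2d_0-1}\Big(\int\varphi\zeta+o(1)\Big).$$

Their autocorrelations at lag $h$ therefore differ by more than $2(1-\eta)\ell_N$ for large $N$.

Apply Lemma 4.5 with $f=f_-$ and $g(\lambda)=\exp\{2\epsilon\zeta(l|\lambda|)\}-1$. On the support of $\zeta$,

$$|g(x/l)|\le C\epsilon(1+|\log x|)x^{-C\epsilon}.$$

This gives $\max|\mu_i|=O(\epsilon\log N)\to0$.

Next, $k_n(x/l)\to1$ for each $x>0$. Indeed, let $\lambda=x/l$ and take $\delta>0$ small. The ratio $f_-(\lambda)/f_-(\lambda-y)$ is $1+O(\delta)$ for $|y|\le\delta\lambda$. The other $y$ contribute at most

$$C\int_{|y|>\delta\lambda}F_n(y)(1+|y|/\lambda)^{2d_-}dy\le\frac{C_\delta}{n\lambda}\to0 .$$

Also $k_n(x/l)\le C(1+x^{-2d_-})$. By dominated convergence and (5.2),

$$\limsup_{N\to\infty}\tfrac12\sum_i\mu_i^2\le\lim_{N\to\infty}\frac{2n\epsilon^2}{\pi l}\|\zeta\|_2^2=\frac{4z^2\|\zeta\|_2^2}{\varrho^2}<4z^2 .$$

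Under $f_-$, the log-likelihood ratio is

$$\frac12\sum_i\Big(\frac{\mu_i}{1+\mu_i}\xi_i^2-\log(1+\mu_i)\Big),$$

with independent standard normal $\xi_i$. Along any subsequence on which $\frac12\sum\mu_i^2\to\sigma^2$, it converges to $N(-\sigma^2/2,\sigma^2)$. Under $f_+$ it converges to $N(\sigma^2/2,\sigma^2)$. By the Neyman–Pearson lemma, every test between the two processes has an error probability of at least $\Phi(-\sigma/2)-o(1)$. Here $\sigma\le2z\|\zeta\|_2/\varrho<2z$.

Apply this to the test which compares $\hat\theta$ with the midpoint of the two autocorrelations. When that test errs, $\hat\theta$ misses $\rho_h$ by more than $(1-\eta)\ell_N$ in a specified direction. This proves the claim. □
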